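# Gerbes of chiral differential operators with divided powers over a general base

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
§0. Recollections and notation
§1. Full algebras
§2. Symbols
§3. Formal discs
§4. The torsor
§5. Chern character
§6. Syntomic cohomology
References

## Introduction

**I.0.** Let $X$ be a smooth scheme over a commutative ring $k$ containing $1/2$. Gorbounov, Malikov and Schechtman [GMS] showed that vertex algebroids on $X$ form a torsor under the complex $\Omega^2_X\to\Omega^{3,cl}_X$, and that its class is the second Chern character. If $k\supset\mathbb Q$, their Poincaré–Birkhoff–Witt theorem makes this a classification of sheaves of chiral differential operators (cdo).

Over other rings the envelope of a vertex algebroid is only an analogue of the enveloping algebra of $\mathcal T_X$. Grothendieck's ring of differential operators also contains the divided powers of vector fields. We classify its chiral analogues, called **full cdo**, over every ring $k$ containing $1/2$.

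A full cdo is a sheaf of vertex algebras whose filtration by order has a divided power algebra as its associated graded (Definition 1.1). No local model is assumed. For $k\supset\mathbb Q$ this is the usual notion. In general a full cdo is not generated in weights $\le1$, so it cannot be recovered from its vertex algebroid.

**I.1.** The local result is a rigidity theorem. For a nonzero $\mu\in\mathbb Z_{\ge0}^d$ write $\mu=n\nu$ with $\nu$ primitive, and put $P_\mu=\mathbb Z^{\operatorname{supp}\mu}/\mathbb Z\nu$.

**Theorem I.1.** *Let $R$ be any commutative ring containing $1/2$. Every full algebra on the formal disc $R[[t_1,\dots,t_d]]$ is isomorphic to the $\beta\gamma$-system with divided powers. Its automorphism group $\mathbb K$ is topologically generated by Contou-Carrère symbols, and*
$$\mathbb K\cong\prod_{\nu\ \mathrm{primitive}}(1+sR[[s]])^\times\otimes P_\nu .$$

The first assertion is false for $R=\mathbb Z$ (see 5.6). We give no classification when $2$ is not invertible.

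**I.2.** The completion of $X^{r+1}\times X$ along the diagonal is a family of formal discs over the completion of $X^{r+1}$. Let $\mathbb K^r_X$ be the corresponding sheaf of groups $\mathbb K$. These sheaves form a Čech–Alexander complex $\mathbb K_X^\bullet$, and symbols define a map $\mathcal K_2[1/2]\to\mathbb K^\bullet_X$.

**Theorem I.2.** *Let $X$ be smooth over any ring $k$ containing $1/2$. Full cdo on $X$ form a torsor under $\mathbb K^0_X\to\mathbb K_X^{1,cl}$. Its class is the image of*
$$ch_2(\mathcal T_X)=\tfrac12c_1^2-c_2\in H^2(X,\mathcal K_2[1/2]).$$
*Thus a full cdo exists iff $ch_2(\mathcal T_X)$ vanishes in $H^2(X,\mathbb K^\bullet_X)$. In that case the isomorphism classes form an $H^1(X,\mathbb K^\bullet_X)$-torsor, and each automorphism group is $H^0(X,\mathbb K^\bullet_X)$.*

For $k\supset\mathbb Q$ we recover Theorems I.1 and I.2 of [GMS]; see 4.3.

**I.3.** In mixed characteristic the obstruction includes a $p$-adic Abel–Jacobi invariant. Let $\mathbb F$ be a perfect field of characteristic $p>2$, and $W=W(\mathbb F)$. Let $\mathrm{Fil}_1\subset H^3_{DR}(X/W)$ be the step of the conjugate filtration defined in 6.1.

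**Theorem I.3.** *Let $X$ be smooth and projective over $W$.*

(a) *$X$ carries a full cdo iff the class $ch_2(\mathcal T_X)\in H^4_{syn}(X,\mathbb Z_p(2))$ lies in the image of $\mathrm{Fil}_1$.*

(b) *Suppose that $H^3_{DR}(X/W)$ is torsion free and that all its Frobenius slopes exceed $1$. Then a full cdo exists iff this syntomic class is zero. If moreover $\mathbb F$ is finite, all full cdo on $X$ have isomorphic generic fibres.*

In 6.4 we find threefolds over $\mathbb Z_p$ which carry no full cdo although both their fibres do. We also find a family of threefolds over $\mathbb Q$ for which a full cdo exists over some $\mathbb Z[1/N]$ exactly when $ch_2$ vanishes in the rational Chow group.

**I.4.** Other proofs of the theorem of [GMS] are due to Beilinson–Drinfeld [BD] and Bressler [Br]. Over $\mathbb C$, Kapranov and Vasserot [KV2], [KV4] describe automorphisms of cdo as functions on formal loops, and relate the anomaly to the $\mathcal K_2$-valued class $ch_2$ through the Contou-Carrère symbol. These ideas underlie §§2 and 5. Dhillon and Losev [DL, 3.6] use cdo without divided powers on group schemes over rings.

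The non-chiral counterpart of our problem was studied by Mundinger [M], who classifies twisted Grothendieck differential operators by means of the infinitesimal site. Definition 1.1 imitates the definition of twisted differential operators in [BB], and §4 is a form of Gelfand–Kazhdan descent. The main new steps are the rigidity theorem of §3 and the computation of §6.

## §0. Recollections and notation

**0.1.** Vertex algebras are $\mathbb Z_{\ge0}$-graded by *weight* and have translation operators $\partial^{(n)}$, as in [GMS, 0.5]. We identify a $2$-form with a map $\mathcal T\to\Omega^1$ by contraction. With this convention the class written $2ch_2$ in [GMS] becomes $ch_2$.

**0.2.** A *chart* is a commutative ring $A$ with elements $x_1,\dots,x_d$ and operators $D^{(\alpha)}$, $\alpha\in\mathbb Z^d_{\ge0}$, subject to two conditions:

- $a\mapsto a(x+t):=\sum D^{(\alpha)}a\,t^\alpha$ is a ring homomorphism sending $x_i$ to $x_i+t_i$;
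- $D^{(0)}=1$ and $D^{(\alpha)}D^{(\alpha')}=\binom{\alpha+\alpha'}{\alpha}D^{(\alpha+\alpha')}$.

Examples are étale $k[x]$-algebras and formal discs $R[[t]]$. Localizations of charts are charts. The free chart on a set is a polynomial ring over $\mathbb Z$. We write $D_i$ for the first derivatives, $\iota_i$ for contraction with $D_i$, and $\Omega^1=\bigoplus A\,dx_i$.

A *polydifferential operator* is a finite sum $\sum c\,D^{(\alpha_1)}a_1\cdots D^{(\alpha_r)}a_r$. Its coefficients are determined by its values on monomials in $x$. Hence such operators, and all identities among them, extend along any morphism of charts.

The jet algebra $J=A[x_i^{(n)}:n\ge1]$ is a commutative vertex algebra with $\partial^{(n)}x_i=x_i^{(n)}$. We put $x_i^{(0)}=x_i$ and $x_i'=x_i^{(1)}=dx_i$, so that $J_1=\Omega^1$. If $y_1,\dots,y_d\in A$ have an invertible Jacobian, inverting the series $y(x+t)-y$ makes $(A,y)$ a chart with the same jet algebra.

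**0.3. Free fields.** Let $M=M_x(A)=\bigoplus_\alpha b^{(\alpha)}J$ be the divided power algebra over $J$ in variables $b_{i,n}$, $n\ge0$, of weight $n+1$. The *order* of $b^{(\alpha)}F$ is $|\alpha|$. Let $\pi:M\to J$ be the constant term. Put $u_{i,n}=-\partial/\partial b_{i,n}$, $\beta_i=b_{i,0}$, and
$$x_i(z)=\sum_{n\ge0}\bigl(x_i^{(n)}z^n+u_{i,n}z^{-n-1}\bigr),\qquad
\beta_i(z)=\sum_{n\ge0}\Bigl(b_{i,n}z^n+\frac{\partial}{\partial x_i^{(n)}}z^{-n-1}\Bigr).$$
For $F\in J$ the field $F(z)$ is obtained by substituting $x(z)$, using Taylor's formula. The field of $b^{(\alpha)}F$ is
$$\frac1{\alpha!}:\prod_{i,n}\bigl(\partial_z^{(n)}\beta_i(z)\bigr)^{\alpha_{i,n}}F(z):.$$
Its expansion in divided powers of the modes of $\beta$ has integer coefficients, so it makes sense on every chart. For $A=\mathbb Q[x]$ this is the $\beta\gamma$-system of [MSV]. The vertex algebra axioms therefore hold for $\mathbb Z[x]$, and by 0.2 for every chart.

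**0.4.** Let $\Lambda$ be the commutative ring of formal sums $\sum F_\alpha u^\alpha$, $F_\alpha\in J$. It acts faithfully on $M$ and contains the modes of $J$. Modulo the $u$'s we have $F_{(-1)}\equiv F$, and $F_{(n)}\equiv0$ for $n\ge0$.

By iteration, multiplication by $F$ is a polynomial in these modes on vectors of bounded weight. So a homogeneous operator commuting with the modes of $J$ is $J[u]$-linear. It is determined by its composite with $\pi$, and therefore lies in $\Lambda$.

Let $U(A)\subset\Lambda$ be the group of elements of weight $0$ with constant term $1$. It is the group of graded automorphisms of the $J$-module $M$ that fix $J$. Here and below, "$J$-module" means a module over the vertex algebra $J$.

## §1. Full algebras

**1.1.** Let $\mathcal J$ be the sheaf of jet algebras of $X/k$, and $\mathcal D\supset\mathcal J$ a sheaf of graded vertex $k$-algebras. Put $F_{-1}=0$ and
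$$F_r=\{v:\ a_{(n)}v\in F_{r-1}\text{ for all }a\in\mathcal O_X,\ n\ge0\}.$$
This filtration is exhaustive, for reasons of weight.

Let $\mathcal N=\mathcal Der_k(\mathcal O_X,\mathcal J((z))/\mathcal J[[z]])$, where $a$ acts by $\sum\partial^{(n)}a\,z^n$. In coordinates it is the free $\mathcal J$-module on the elements $z^{-n-1}D_i$.

Suppose $F_0=\mathcal J$, and write $a(z)_-$ for the polar part of a field. For $v\in F_r$ the expression $a_1(z_1)_-\cdots a_r(z_r)_-v$ is symmetric and is a derivation in each $a_i$. It defines the *principal symbol* of $v$ in $\Gamma^r_{\mathcal J}\mathcal N=(\mathcal N^{\otimes r})^{S_r}$.

**Definition.** $\mathcal D$ is a *full cdo* if $F_0=\mathcal J$ and all the maps $F_r/F_{r-1}\to\Gamma^r_{\mathcal J}\mathcal N$ are isomorphisms. Morphisms are graded and are the identity on $\mathcal J$.

Morphisms preserve principal symbols, so they are invertible.

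A *full algebra* on an arbitrary chart is a graded vertex algebra $V\supset J$ which is isomorphic to $M$ as a graded $J$-module, by a map fixing $J$.

**1.2. Lemma.** *If $A$ is étale over $k[x]$, the sections of a full cdo on $\operatorname{Spec}A$ form a full algebra.*

*Proof.* Each weight space has a finite filtration by vector bundles, so the conditions of 1.1 hold for the space of sections $V$.

On the $J$-submodule generated by a vector, the modes $a_{(n)}$, $n\ge0$, generate a nilpotent ideal of operators. By étaleness, $x_i\mapsto x_{i(-1)}$ extends uniquely to an action of $A$ congruent to $a\mapsto a_{(-1)}$ modulo this ideal. By étaleness again, $a(z)$ is given by Taylor's formula.

Thus $V$ is a module over the ring $J[u]$, with $u_{i,n}=x_{i(n)}$. The principal symbol of $v\in F_r$ is the family $(u^\alpha v)_{|\alpha|=r}$. The quotients $F_r/F_{r-1}$ are free, so there is a graded retraction $\pi:V\to J$, linear over the ring $J$. The map
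$$v\mapsto\sum_\alpha(-1)^{|\alpha|}b^{(\alpha)}\pi(u^\alpha v)$$
is $J[u]$-linear and preserves principal symbols. Hence it is an isomorphism $V\to M$. △

**1.3.** We regard a full algebra as a family of products $\Delta_n(v,w)=v_{(n)}w$ on $M$. For $F\in J$ they satisfy
$$\begin{aligned}
F_{(m)}\Delta_n(v,w)&=\Delta_n(v,F_{(m)}w)+\sum_{j\ge0}\tbinom mj\Delta_{m+n-j}(F_{(j)}v,w),\\
\Delta_n(F_{(-1)}v,w)&=\sum_{j\ge0}\bigl(F_{(-1-j)}\Delta_{n+j}(v,w)+\Delta_{n-1-j}(v,F_{(j)}w)\bigr).
\end{aligned}\tag{1.3.1}$$
These equations are linear, so the difference of two structures satisfies them too.

**Lemma.** *Biadditive maps $\Delta_n$ of weight $-n-1$ satisfying* (1.3.1) *are bidifferential operators on each pair of weight spaces. They vanish if all $\pi\Delta_n(b^{(\alpha)},b^{(\alpha')})$ vanish.*

*Proof.* Use induction on the sum of the orders of $v$ and $w$. The operators $F_{(j)}$, $j\ge0$, and $F_{(-1)}-F$ lower the order and are differential in $F$. So, up to terms covered by the induction hypothesis, (1.3.1) says that
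$$u_{i,r}\Delta_n(v,w)=0,\quad \Delta_n(v,Fw)=F_{(-1)}\Delta_n(v,w),\quad \Delta_n(Fv,w)=\sum_jF_{(-1-j)}\Delta_{n+j}(v,w).$$
The last two equations give the first assertion. In the second assertion the omitted terms vanish, and the first equation puts $\Delta_n(v,w)$ in $J$, where $\pi$ is the identity. △

**1.4. Base change.** By 0.2 and 1.3, a full algebra $V$ on $A$ extends along any morphism of charts $A\to A'$ to a full algebra $V_{A'}$. Two identifications $V\cong M$ differ by an element of $U(A)$, so $V_{A'}$ is canonical. In particular, full algebras on an étale chart are the same as full cdo on its spectrum.

A graded map of $J$-modules $M_y\to M_x$ fixing $J$ preserves principal symbols, so it is bijective. It is a differential operator, by the induction used in 1.3. Therefore base change does not depend on coordinates. Neither does the group $U$, since it is commutative.

**1.5. Weight one.** We recall the calculus of [GMS, 4.2]. Let $V$ be a full algebra and $1/2\in A$. Call vectors $B_i\in\beta_i+\Omega^1$ *lifts*. Write
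$$B_{i(1)}B_j=g_{ij},\qquad B_{i(0)}B_j=\sum_lH_{ijl}\,dx_l .$$
Adding $\sum_jh_{ij}dx_j$ to $B_i$ adds $h_{ij}+h_{ji}$ to $g_{ij}$, and adds $D_ih_{jl}-D_jh_{il}+D_lh_{ij}$ to $H_{ijl}$. So we may arrange $g=0$.

Then skew symmetry and the derivation property of $B_{i(0)}$ show that $H$ is a closed $3$-form. The remaining changes are $B_i\mapsto B_i+\iota_i\omega$ with $\omega\in\Omega^2$, and they add $d\omega$ to $H$. The fields $B_i(z)$ commute iff $g=H=0$.

In particular an automorphism of $M$ sends $\beta_i$ to $\beta_i+\iota_i\omega$ for a closed $2$-form $\omega$, which we call *its form*. On a torsion free chart an automorphism is determined by its form.

The modes of $B_i$ have the same commutators with the modes of $J$ as the free operators $\beta_{i(n)}$. By 0.4,
$$B_{i(n)}=\beta_{i(n)}+\theta_{i,n},\qquad\theta_{i,n}\in\Lambda .\tag{1.5.1}$$
The commutator with $\beta_{i(n)}$ is the derivative in the variable $x_{i(-n-1)}$. So the lifts commute iff the $1$-form $\theta=\sum\theta_{i,n}\,dx_{i(-n-1)}$ in these variables is closed. Conjugation by $g\in U$ changes $\theta$ by $\mp d\log g$.

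## §2. Symbols

**2.1.** For $f,g\in A^\times$, successive approximation in $u$ gives unique factorizations
$$f(z)=a_0\prod_{i\ne0}(1-a_iz^i),\qquad g(z)=c_0\prod_{i\ne0}(1-c_iz^i),$$
with $a_i,c_i\in\Lambda$ of weight $i$. Put
$$s(f,g)=\prod_{i,j\ge1}\bigl(1-a_i^{j/\gcd(i,j)}c_{-j}^{i/\gcd(i,j)}\bigr)^{-\gcd(i,j)},\qquad (f,g)=\frac{s(f,g)}{s(g,f)} .$$
Both lie in $U(A)$. Up to inversion, $(f,g)$ is the symbol of Contou-Carrère [CC].

Over $\mathbb Q$ write $\log f(z)=\sum l_nz^{-n}$ and $\log g(z)=\sum m_nz^{-n}$; the constant terms are not needed. Expanding the logarithms gives
$$s(f,g)=\exp\sum_{n>0}n\,l_{-n}m_n .\tag{2.1.1}$$

**2.2. Lemma.** *$(f,g)$ is an automorphism of the vertex algebra $M$, with form $\omega=d\log f\wedge d\log g$.*

*Proof.* By base change we may assume $A$ torsion free, and then tensor with $\mathbb Q$. Commutators of $\beta$ with modes of $J$ are derivatives, so
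$$\Bigl[\sum_{n\in\mathbb Z}n\,l_{-n}m_n,\ \beta_i(z)\Bigr]=(\iota_i\omega)(z).$$
Thus $(f,g)$ fixes the vacuum and the fields of $J$, and conjugates $\beta_i(z)$ into the field of $\beta_i+\iota_i\omega$. These fields generate $M$ over $\mathbb Q$. △

**2.3.** Now take $A=R[[t]]$ and put $\mathbb K=\operatorname{Aut}M\subset U$. Besides the weight we use the *degree*: each mode $t_{i(n)}$ has degree $1$, and each $b_{i,n}$ has degree $-1$.

For an abelian group $N$, let $G_m(N)$ be the group of formal $N$-linear combinations of those monomials in the modes $t_{i(n)}$ which have weight $0$ and degree $m$ and contain some $u$. Then $U=1+\prod_mG_m(R)$.

Put $P_m=\bigoplus_{|\mu|=m}P_\mu$. For $\lambda\in\mathbb Z^{\operatorname{supp}\mu}$ the form $t^\mu d\log t^\lambda$ is regular. Its zero mode is a derivation of all the products. This mode vanishes for $\lambda=\nu$, since a multiple of the form is then exact. We obtain a map
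$$P_m\otimes N\longrightarrow G_m(N),\qquad\lambda\mapsto(t^\mu d\log t^\lambda)_{(0)} .\tag{2.3.1}$$
Its image consists of the zero modes of all $1$-forms of degree $m$.

*The map* (2.3.1) *is injective.* Indeed, the substitution $t_i(z)=s_iz^{n_i}$, with $n\cdot\mu=0$, gives $\lambda\cdot n$ as the coefficient of $s^\mu$. The lattice of such $n\in\mathbb Z^{\operatorname{supp}\mu}$ is dual to $P_\mu$.

**2.4.** Suppose $\operatorname{supp}\mu$ contains $i$ and at least one other index. Put $a=ct^\mu/t_i$, with $c\in R$. Then
$$d\log(1-ct^\mu)\wedge d\log t_i=d\log\frac{1-a}{1-t_i}\wedge d\log\frac{1-at_i}{1-t_i}.$$
So this is the form of a symbol. Over $\mathbb Q$ that symbol is the exponential of the zero mode of $-\log(1-ct^\mu)\,d\log t_i$, because $\eta_{(0)}\beta_j=-\iota_jd\eta$ for a $1$-form $\eta$. Hence over any ring it equals
$$1+c\,(t^\mu d\log t_i)_{(0)}+\text{terms of higher degree}.$$

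Factor a series $f\in1+sR[[s]]$ as $\prod(1-c_ns^n)$. We obtain a homomorphism
$$\prod_\nu(1+sR[[s]])^\times\otimes P_\nu\longrightarrow\mathbb K\tag{2.4.1}$$
sending $f\otimes\lambda$ to an automorphism with form $d\log f(t^\nu)\wedge d\log t^\lambda$. That it is well defined and additive is checked on forms in the universal torsion free case. For the filtration by degree, its graded pieces are the maps (2.3.1).

## §3. Formal discs

**3.1.** Let $M_0=M(\mathbb Z[t])$, and let $N$ be a $\mathbb Z[1/2]$-module. Let $Z_m(N)$ be the group of first order deformations of $M_0$ of degree $m\ge1$ that leave the fields of $J$ unchanged. These are the families $c_n:M_0\times M_0\to M_0\otimes N$ of degree $m$, with $c_n(J,\cdot)=0$, such that $v_{(n)}w+c_n(v,w)$ is a graded vertex algebra structure over the square zero extension $\mathbb Z[1/2]\oplus N$.

Conjugation by $1+\chi$ defines a map
$$\delta:G_m(N)/(P_m\otimes N)\longrightarrow Z_m(N).$$
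Let $T^0_m(N)$ and $T^1_m(N)$ be its kernel and cokernel.

**Theorem.** *$T_m^0(N)=T^1_m(N)=0$.*

The proof occupies 3.2–3.5. By 2.3 the source of $\delta$ is an exact functor of $N$, and the target is left exact. So a short exact sequence $0\to N'\to N\to N''\to0$ gives an exact sequence
$$0\to T_m^0(N')\to T_m^0(N)\to T_m^0(N'')\to T_m^1(N')\to T_m^1(N)\to T_m^1(N'').\tag{3.1.1}$$

All lifts below are congruent to the $\beta_i$ modulo $N$, with homogeneous corrections. Thus the forms $H$ and $\theta$ of 1.5 have coefficients in $N$ and degree $m$.

Since $B_{i(0)}\mathbf 1=0$, every monomial of $\theta$ involves some $u$ or $du$. So if $\theta$ is exact, it has a primitive in $G_m(N)$. After conjugation by this primitive the fields $\beta_i(z)$ are undeformed.

**3.2. Lemma.** *$T^0_m(N)$ and $T^1_m(N)$ are killed by $m^2\,m!$.*

*Proof.* By Euler's formula, $m$ times a closed form of degree $m$ is exact.

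Let $c\in Z_m(N)$. Applying this to $H$, we see that $mc$ has commuting lifts. Applying it to $\theta$, we see that $m^2c$ is equivalent to a deformation $c'$ in which the $\beta_i(z)$ are undeformed. The field of $b^\alpha=\alpha!\,b^{(\alpha)}$ is then undeformed, so $\alpha!\,c'_n(b^{(\alpha)},\cdot)=0$.

The element $\pi c'_n(b^{(\alpha)},b^{(\alpha')})$ has degree $m-|\alpha|-|\alpha'|$, so it vanishes for $|\alpha|>m$. By 1.3, $m!\,c'=0$.

Now let $\delta\chi=0$. The form of the automorphism $1+\chi$ is closed. So for some $1$-form $\eta$ the derivation $m\chi-\eta_{(0)}$ kills the $\beta_i$, and hence commutes with their modes. All its partial derivatives vanish, so it is killed by $m$. △

**3.3.** In 3.3 and 3.4, $N$ is a vector space over $\mathbb F_p$ with $p$ odd, and we work over $\mathbb F_p\oplus N$. Let $\mathrm{Fr}$ be the $N$-linear map raising all variables to the power $p$, and $C$ the $N$-linear Cartier operator.

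Recall that $C$ maps closed forms onto all forms, and that its kernel consists of the exact forms. On components it is given by $\mathrm{Fr}((C\omega)_I)=\prod_{i\in I}(-D_i^{p-1})\,\omega_I$.

**Lemma.** *Every $c\in Z_m(N)$ has commuting lifts with $B_{i(n)}^p=0$ for all $i,n$.*

*Proof.* Choose lifts with $g=0$. The vector $B_i^p:=B_{i(-1)}^p\mathbf 1$ is killed by all the $u$'s, so it lies in $J$.

If $\eta\in\Omega^1$ has $i$-th component zero, then $[B_{i(-1)},\eta_{(n)}]=(D_i\eta)_{(n-1)}$. Hence
$$(\operatorname{ad}B_{i(-1)})^{p-1}(\eta_{(-1)})\mathbf 1=\partial^{(p-1)}D_i^{p-1}\eta .\tag{3.3.1}$$
The coefficient of $(t_l')^p$ on the right is $-D_l^{p-1}D_i^{p-1}\eta_l$.

*Step 1: $H$ is exact.* The operator $B_{j(0)}^p$ is a derivation of all products. It kills $J$, and it sends $B_i$ to $\eta=\sum_lD_j^{p-1}H_{jil}\,dt_l$.

Apply it to $B_i^p\in J$, using the identity $[Y,Z^p]=(\operatorname{ad}Z)^{p-1}[Y,Z]$. We find that (3.3.1) vanishes for this $\eta$. Thus $(D_iD_jD_l)^{p-1}H_{jil}=0$, that is, $CH=0$. So we may choose commuting lifts.

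Now $B_i^p$ has weight $p$, and all its derivatives vanish. Therefore
$$B_i^p=\mathrm{Fr}(\rho_i),\qquad\rho_i=\sum_j\rho_{ij}\,dt_j\in\Omega^1\otimes N,\qquad B_{i(n)}^p=\mathrm{Fr}(\rho_{i(n)}).$$
Replace $B_i$ by $B_i+\iota_i\omega$, with $\omega\in\Omega^2\otimes N$ closed. By Jacobson's formula and (3.3.1), the effect is
$$\rho\longmapsto\rho-C\omega .\tag{3.3.2}$$

*Step 2: $\rho$ is skew symmetric.* Put
$$T=\sum_{i,\,n\in\mathbb Z}(n+1)\,t_{i(-n-2)}B_{i(n)} .$$
This sum is finite on each vector. The operator $\partial-T$ commutes with the modes of $J$ and of the $B_i$. So it is an element of $\Lambda$ with zero derivatives, and its monomials have weight divisible by $p$. Its weight is $1$, so $T=\partial$. Hence $T^p=p!\,\partial^{(p)}=0$.

For fixed $i$, the operators $t_{i(-r-1)}B_{i(n)}$ satisfy the commutation relations of matrix units. The terms of $T$ with $p\mid n+1$ vanish. Thus $T$ is a sum of commuting blocks, each the image of a strictly triangular element of $\mathfrak{gl}_p$.

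The map $\xi\mapsto\xi^p-\xi^{[p]}$ from $\mathfrak{gl}_p$ to its enveloping algebra is additive, and $\xi^{[p]}=0$ for strictly triangular $\xi$. Therefore
$$0=T^p=\sum_{i,n}(n+1)\,t_{i(-n-2)}^pB_{i(n)}^p=\mathrm{Fr}(Q_{(0)}),\qquad Q=\sum_{i,j}\rho_{ij}t_i't_j' .$$
So $Q_{(0)}=0$. On the other hand,
$$Q_{(0)}\beta_i=\partial\Bigl(\sum_j(\rho_{ij}+\rho_{ji})t_j'\Bigr)-D_iQ .$$
The coefficient of $t_j^{(2)}$ here is $2(\rho_{ij}+\rho_{ji})$. Hence $\rho$ is a $2$-form, and (3.3.2) lets us make it zero. △

**3.4. Lemma.** *Theorem* 3.1 *holds when $N$ is a vector space over $\mathbb F_p$.*

*Proof.* We use induction on $m$ and a form of Cartier descent.

Let $M^\beta$ be the commutant of the $\beta_i$ in $M_0/p$. It is spanned by the vectors $b^{(\alpha)}F^p$. The central elements $\beta_i$ generate an ideal $I\subset M^\beta$, spanned by those vectors for which $p\nmid\alpha$.

The map $b^{(\alpha)}F\mapsto b^{(p\alpha)}F^p$ identifies $M_0/p$ with $M^\beta/I$, multiplying weights and degrees by $p$. On this quotient the $r$-th divided power of $\beta_{i(n)}$ acts as zero if $p\nmid r$, and otherwise as the $(r/p)$-th divided power. The formulas of 0.3 now show that the identification respects fields, with $z$ replaced by $z^p$.

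Let $c\in Z_m(N)$, and take lifts as in 3.3. By Jacobson's formula, the equations $B_{i(n)}^p=0$ say that $C\theta=0$. So $\theta$ is exact, by Cartier's theorem applied in each multidegree. We may therefore assume that the $\beta_i(z)$ are undeformed.

Then $M^\beta$ remains a subalgebra and $I$ an ideal in it, so $c$ induces a deformation $\bar c$ of $M^\beta/I$. By weight its fields are series in $z^p$. Replacing $z^p$ by $z$ preserves locality and translation invariance, because $(z-w)^p=z^p-w^p$. Thus $\bar c\in Z_{m/p}(N)$ if $p\mid m$, and $\bar c=0$ otherwise.

By induction $\bar c=\delta\bar\chi$. The operator $\mathrm{Fr}(\bar\chi)$ commutes with the $\beta_i(z)$ and induces $\bar\chi$ on the quotient. Subtracting $\delta\,\mathrm{Fr}(\bar\chi)$, we may assume $\bar c=0$. Then $c_n(b^{(\alpha)},b^{(\alpha')})$ lies in $I\otimes N\subset\ker\pi$, and $c=0$ by 1.3.

Next let $\delta\chi=0$, and let $\omega$ be the form of $1+\chi$. An automorphism preserves the relations $\beta_i^p=0$, so $C\omega=0$ by (3.3.2). Hence $\omega$ is exact.

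After subtracting the zero mode of a $1$-form, $\chi$ commutes with the $\beta_i(z)$. So $\chi=\mathrm{Fr}(\bar\chi)$, and $\bar\chi$ is a derivation of $M^\beta/I$. By induction $\bar\chi$ is the zero mode of a $1$-form. So is $\chi$, by the identity $(\operatorname{Res}f\,dg)^p=\operatorname{Res}f^pg^{p-1}dg$. △

**3.5.** *End of the proof of Theorem* 3.1. By 3.4 and (3.1.1), the theorem holds whenever $N$ is killed by a positive integer.

Let $N$ be divisible and $e=m^2m!$. The sequence $0\to N[e]\to N\to N\to0$ shows that $e$ is injective on $T^i_m(N)$. By 3.2 these groups vanish.

Finally, any $N$ embeds in a divisible $\mathbb Z[1/2]$-module, and the quotient is divisible. Apply (3.1.1) once more. △

**3.6.** *Proof of Theorem* I.1. Let $\Delta$ be the difference between a full algebra structure on $M(R[[t]])$ and the free one. By 1.3 it is $R$-bilinear and continuous, so it is the sum of its homogeneous components.

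Each component satisfies (1.3.1). Also $\Delta_n(\mathbf 1,\cdot)=0$, and $J$ has no elements of negative degree. So by 1.3 the components of degree $\le0$ vanish.

If the lowest component has degree $m$, it lies in $Z_m(R)$. By 3.1 we can remove it by conjugating with an element of $1+G_m(R)$. The product of the successive corrections converges in $U$ and gives the required isomorphism.

Likewise, the lowest term of an automorphism lies in $P_m\otimes R$, by 3.1. So (2.4.1) is bijective on graded pieces, and hence bijective. △

## §4. The torsor

**4.1.** Let $\operatorname{Spec}A\subset X$ be an étale chart. Let $R^r$ and $A^r$ be the completions of $A^{\otimes(r+1)}$ and $A^{\otimes(r+1)}\otimes A$ along the diagonal.

Differentiation in the last factor makes $A^r$ a chart. It is the formal disc $R^r[[t]]$, where $t$ is the difference between the coordinates of the last and first factors. The $A^r$ form a cosimplicial chart. The complex
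$$0\to A\to A^0\to A^1\to\cdots\tag{4.1.1}$$
is exact, since the diagonal supplies a contracting homotopy.

The group $U$ is complete for the filtration by weight in the variables $u$, and its graded pieces are finite sums of copies of the chart. Hence
$$1\to U(A)\to U(A^0)\to U(A^1)\to\cdots\tag{4.1.2}$$
is exact too.

By Theorem I.1 and the commutativity of $U$, all full algebras on $A^r$ have the same automorphism group $\mathbb K^r\subset U(A^r)$. By 1.4 these groups glue to the complex of sheaves $\mathbb K_X^\bullet$.

For a full algebra $V$ on $A$ and a cocycle $\kappa\in\mathbb K^1$, put
$$V\dotplus\kappa=\{v\in V_{A^0}:\ d^0v=\kappa\,d^1v\},$$
where $d^0,d^1$ are the coface maps. This is a vertex subalgebra containing $J$.

By (4.1.2), $\kappa=d^0g/d^1g$ for some $g\in U(A^0)$, and then $V\dotplus\kappa=gV$. So it is a full algebra on $A$, with base change $V_{A^0}$. It follows that $(V\dotplus\kappa)\dotplus\kappa'=V\dotplus\kappa\kappa'$.

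An element $h\in\mathbb K^0$ gives an isomorphism $V\dotplus\kappa\to V\dotplus(\kappa\,d^0h/d^1h)$. These constructions do not depend on coordinates.

**4.2. Theorem.** *This action makes the stack of full cdo a torsor under $\mathbb K_X^0\to\mathbb K_X^{1,cl}$.*

*Proof.* Local objects exist by 0.3. Fix $V$ on a chart.

An isomorphism $gV\to g'V$ extends to an automorphism of $V_{A^0}$, that is, to an element $h\in\mathbb K^0$. Since $hg/g'\in U(A)$, the coboundary of $h$ is the ratio of the two cocycles. So the functor $\kappa\mapsto V\dotplus\kappa$ is fully faithful.

Let $V'$ be another structure on the same $J$-module. Theorem I.1, applied with $R=A$, gives an isomorphism $g:V'_{A^0}\to V_{A^0}$ with $g\in U(A^0)$. Then $\kappa=d^0g/d^1g$ is an automorphism of $V_{A^1}$, and $g$ identifies $V'$ with $V\dotplus\kappa$. △

As in [GMS, 7.3], the torsor has a class in $H^2$ of this two-term complex. The inclusion of that complex into $\mathbb K^\bullet_X$ is bijective on $H^0$ and $H^1$, and injective on $H^2$. To prove Theorem I.2 it remains to compute the class.

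**4.3.** Taking the form of an automorphism maps $\mathbb K^r$ to $\Omega^{2,cl}_{A^r/R^r}$. By (4.1.1) we obtain a morphism $d\log:\mathbb K^\bullet_X\to\Omega_X^{\ge2}[2]$ in the derived category.

If $k\supset\mathbb Q$, it is an isomorphism, by (2.4.1) and the formal Poincaré lemma. In that case [GMS, 9.16] identifies a full cdo with the envelope of its vertex algebroid.

## §5. Chern character

**5.1.** Let $A$ be a chart over $\mathbb Q$, and $y$ another coordinate system. Let $\phi=(D_iy_l)$ be the Jacobian matrix, $\Gamma=\phi^{-1}d\phi$, and $\eta_l=\partial/\partial y_l=\sum_i\eta_l^iD_i$.

The isomorphisms $\Phi_\omega:M_y\to M_x$ send the weight one generators to
$$\tilde\beta_l=\sum_i\beta_{i(-1)}\eta_l^i+\tfrac12\operatorname{tr}(\Gamma(\eta_l)\Gamma)+\iota_{\eta_l}\omega,\qquad d\omega=-\tfrac16\operatorname{tr}\Gamma^3 .\tag{5.1.1}$$
If $\psi$ is the Jacobian of a further change of coordinates, then
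$$\Phi_\omega\Phi_{\omega'}=\Phi_{\omega+\omega'+\alpha(\psi,\phi)},\qquad\alpha(\psi,\phi)=\tfrac12\operatorname{tr}(\psi^{-1}d\psi\wedge d\phi\,\phi^{-1}).\tag{5.1.2}$$
These are the formulas of [GMS, 5.6 and 6.4], written in our normalization and normal ordering. We must decide when they are integral.

**5.2. Lemma.** *Let $A$ be a torsion free chart, $y=(y_1,x_2,\dots,x_d)$, and $j=D_1y_1\in A^\times$. Then, inside $M_x\otimes\mathbb Q$,*
$$\Phi_0(M_y)=s(j,j)^{-1/2}M_x .$$

*Proof.* This is a trace computation of Szegő type. Take finitely many indeterminates $\epsilon_{l,n}$, and let $\epsilon(z)$ be the vector with components $\sum_n\epsilon_{l,n}z^{-n-1}$. Work over $J'=J[\epsilon]/(\epsilon)^N$, and split $H=J'((z))^d$ into regular and polar parts, $H=H_+\oplus H_-$.

Put $x_+=\sum_{n\ge0}x^{(n)}z^n$. There is a unique $\xi\in(\epsilon)H_-$ such that the loop $\gamma=x_++\xi$ satisfies $y(\gamma)_-=\epsilon(z)$. It is found order by order, since $\phi(x_+)$ is invertible on $H/H_+$.

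Let $\xi_a$, $a=(i,r)$, be its coefficients, and put
$$e=\sum_\alpha(-1)^{|\alpha|}b^{(\alpha)}\xi^\alpha\in M_x[\epsilon]/(\epsilon)^N .$$
Then $u_ae=\xi_ae$. So elements of $\Lambda$ act on $e$ by their values at $\gamma$.

Fix $\epsilon_0=\epsilon_{l,n}$ and $\tilde b=\tilde\beta_{l(-n-1)}$. Let $v=z^{-n-1}\eta_l(z)$, with polar coefficients $v_a^-$ and regular coefficients $v_c^+$. Let $w=z^{-n-1}(\eta_l\log j)(z)$. Write $\partial_c$ for the derivatives in the variables $x_i^{(r)}$. By (5.1.1),
$$\tilde b=\sum_ab_av_a^-+\sum_cv_c^+\partial_c+\tfrac12\operatorname{Res}w\,d\log j(z).$$

Differentiating $y(\gamma)_-=\epsilon$ gives $\phi\,\partial_c\gamma\in H_+$ and $\phi(\partial\gamma/\partial\epsilon_0-v)\in H_+$. So the finite rank operator $S=(\partial_c\xi_a):H_+\to H_-$ has graph $\phi^{-1}H_+$, and $\partial\xi/\partial\epsilon_0+Sv^+=v^-$.

In $(\partial/\partial\epsilon_0+\tilde b)e$, move each $b_a$ to the left. The terms containing $b_a$ cancel, by the last equation. The commutators leave
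$$\Bigl(\frac\partial{\partial\epsilon_0}+\tilde b\Bigr)e=\Bigl(\operatorname{tr}(\mathrm{pr}_+YS)+\tfrac12\operatorname{Res}w\,d\log j\Bigr)e .$$
Here $Y$ is multiplication by the Jacobian of $v$, which is $-z^{-n-1}\Gamma(\eta_l)$.

Both $Y$ and $S$ are block triangular, and $Y$ has diagonal $(-w,0,\dots,0)$. Factor $j(z)=j_0j_+j_-$ as in 2.1. The first diagonal block of $S$ is $-j_-^{-1}[\mathrm{pr}_-,j_-]$. Checking on monomials gives $\operatorname{tr}(f[\mathrm{pr}_-,g])=-\operatorname{Res}f\,dg$. So the trace above is $-\operatorname{Res}w\,d\log j_-$.

By (2.1.1), the whole factor is
$$\tfrac12\operatorname{Res}w\,d\log(j_+/j_-)=\tfrac12[\tilde b,\log s(j,j)].$$
Thus $s(j,j)^{-1/2}e$ is killed by every $\partial/\partial\epsilon_0+\tilde b$. It equals $\mathbf 1$ at $\epsilon=0$, so
$$\exp\Bigl(-\sum\epsilon_{l,n}\tilde\beta_{l(-n-1)}\Bigr)\mathbf 1=s(j,j)^{-1/2}e .$$

The coefficients on the left generate $\Phi_0(M_y)$ as a $J$-module. So $s(j,j)^{1/2}\Phi_0$ maps $M_y$ into $M_x$, and it is bijective by 1.4. △

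**5.3.** We use the Steinberg group $St(A)$ and the following standard facts ([Mi, §§5–9], [W, III.1 and III.5]).

- For a commutative local ring, $St\to SL$ is the universal central extension, and its kernel $K_2$ is generated by the symbols $\{f,g\}$.
- The symbol $\{f,g\}$ is the commutator of lifts of $\operatorname{diag}(f,f^{-1},1)$ and $\operatorname{diag}(g,1,g^{-1})$.
- The kernel of $St(A)\to St(A/\mathfrak a)$ is normally generated by the $x_{ij}(a)$ with $a\in\mathfrak a$. If $\mathfrak a$ lies in the Jacobson radical, this kernel maps onto the congruence subgroup of $SL(A)$.

**Proposition.** *Let $A$ be a chart containing $1/2$. Let $y$ be a coordinate system with Jacobian $\phi$, and put $j=\det\phi$. Each $\tilde\phi\in St(A)$ lying over $\operatorname{diag}(\phi,j^{-1})$ defines an isomorphism $\Phi(\tilde\phi):M_y\to M_x$, natural in $A$. With $j'=\det\psi$, these satisfy*
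$$\Phi(\{f,g\})=(f,g),\qquad\Phi(\tilde\phi)\Phi(\tilde\psi)=(j',j)^{-1/2}\,\Phi(\tilde\psi\tilde\phi).\tag{5.3.1}$$

*Proof for torsion free $A$.* Consider pairs $(g,\omega)$ with $g\in GL(A)$, $\omega\in\Omega^2\otimes\mathbb Q$ and $d\omega=-\frac16\operatorname{tr}(g^{-1}dg)^3$. They form a group with cocycle $\alpha$.

The cocycle vanishes on unitriangular matrices. Each Steinberg relation lies in a permutation conjugate of the unitriangular group. So $x_{ij}(a)\mapsto(e_{ij}(a),0)$ defines a homomorphism from $St(A)$. Let $\omega(\tilde\phi)$ be its second component, and put $\Phi(\tilde\phi)=\Phi_{\omega(\tilde\phi)}$.

The commutator description of symbols gives $\omega(\{f,g\})=d\log f\wedge d\log g$. The last diagonal entry contributes $\frac12d\log j'\wedge d\log j$ to the cocycle. This proves (5.3.1).

Integrality may be checked over the local rings of $A$. There it does not depend on the lift $\tilde\phi$, by 2.2. It is stable under composition, since $U$ is uniquely $2$-divisible.

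By the exchange lemma for bases, a change of coordinates over a local ring is a composite of permutations and changes as in 5.2. Permutations have lifts in $St(\mathbb Z)$, with $\omega=0$.

For a change as in 5.2, take the product of a unitriangular lift and the standard lift of $\operatorname{diag}(j,1,\dots,1,j^{-1})$. The latter comes from $\mathbb Z[j^{\pm1}]$, which has no $2$-forms. The cocycle vanishes on this pair, so again $\omega=0$, and 5.2 applies.

**5.4.** *The general case.* Call $\tilde A\to A$ a *lifting* if it is a surjection from a torsion free chart, with kernel in the Jacobson radical. Suitable localizations of free charts are liftings. The data $y$ and $\tilde\phi$ lift, by the third fact in 5.3.

For $v\in M_y(A)$, lift $v$ and the data, apply $\Phi$ over $\tilde A$, and reduce. We claim that the result is independent of the choices.

Given two choices, $\tilde A_1\times_A\tilde A_2$ is again a lifting. The coordinates and the vectors glue over it. The Steinberg elements also have a common lift: lift the first, and correct by conjugates of elements $x_{ij}((0,a))$. Naturality over torsion free charts now proves the claim.

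The required identities follow by lifting all the elements involved. △

**5.5.** *Proof of Theorem* I.2. Consider the gerbe whose local objects are coordinate systems and whose morphisms are the lifts $\tilde\phi$. It is the gerbe of Steinberg lifts of the $SL$-bundle $\Omega^1_X\oplus\det\mathcal T_X$.

Its class in $H^2(X,\mathcal K_2)$ is $-c_2$ of that bundle [Bl], namely $c_1^2-c_2$. Our sign convention is that the cocycle $\{j',j\}$ represents $c_1^2$.

Invert $2$ in $\mathcal K_2$, and multiply the composition law by $\{j',j\}^{-1/2}$. The new gerbe has class $\frac12c_1^2-c_2$. By (5.3.1), the assignment $x\mapsto M_x$ is a morphism from it to the torsor of 4.2, compatible with the symbol map. So the class of the torsor is the image of $ch_2(\mathcal T_X)$. △

By (2.4.1), every integer invertible in $k$ acts invertibly on $\mathbb K^\bullet_X$. Hence *a full cdo exists whenever such an integer kills $c_1^2-2c_2\in H^2(X,\mathcal K_2)$.*

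**5.6. Remark.** Let $f=1+t$. Apply 5.2 to the change $(w,t)\mapsto(fw,t)$ over $\mathbb Z[[t]][w]$, and intersect with $M_t\otimes\mathbb Q$. This shows that $s(f,f)^{-1/2}M_t$ is a full algebra on $\mathbb Z[[t]]$.

It contains the lift $B=\beta+\frac12f^{-2}dt$, with $B_{(1)}B=f^{-2}$. For every lift in $M_t$ this product is divisible by $2$. So Theorem I.1 fails over $\mathbb Z$.

## §6. Syntomic cohomology

**6.1.** Let $X$ be as in Theorem I.3, and $X_n=X\otimes\mathbb Z/p^n$. The syntomic complex $\mathbb Z/p^n(2)$ on the étale site of $X_1$ is the fibre of
$$1-\varphi_2:\Omega^{\ge2}_{X_n}\to\Omega^\bullet_{X_n};$$
see [Ka]. Locally $\varphi_2=p^{-2}\varphi^*$, for a lift $\varphi$ of Frobenius.

Two lifts give homotopic maps. The homotopy is integration along the segment joining them, and it is $p$-integral because $p>2$. The same holds on a formal disc $R[[t]]$ for two lifts that agree on $R$.

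Now compose $1-\varphi_2$ with $\Omega^\bullet\to\tau_{\ge2}\Omega^\bullet$. On $\Omega^i$ with $i\ge3$ the operator $\varphi_2$ is divisible by $p$, so $1-\varphi_2$ is bijective there. The fibre of the composite is therefore locally
$$\Omega^2_{X_n}\xrightarrow{1-\varphi_2}\Omega^2_{X_n}/d\Omega^1_{X_n},\tag{6.1.1}$$
placed in degrees $2$ and $3$.

This map is surjective in the étale topology, since modulo $p$ one only has to solve equations $a-ca^p=b$. Let $\mathcal S_n\subset\Omega^{2,cl}_{X_n}$ be its kernel. We obtain a distinguished triangle
$$(\tau_{\le1}\Omega^\bullet_{X_n})[-1]\to\mathbb Z/p^n(2)\to\mathcal S_n[-2].$$

Cohomology of inverse systems will mean continuous cohomology. Let $\mathrm{Fil}_1\subset H^3_{DR}(X/W)$ be the image of $H^3(X_1,\tau_{\le1}\Omega^\bullet_{X_\bullet})$. The triangle gives an exact sequence
$$\mathrm{Fil}_1\to H^4_{syn}(X,\mathbb Z_p(2))\to H^2(X_1,\mathcal S_\bullet).\tag{6.1.2}$$

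**6.2. Theorem.** *The map $d\log$ induces isomorphisms $H^i(X,\mathbb K_X^\bullet)\cong H^i(X_1,\mathcal S_\bullet)$ for all $i$.*

*Proof. Step 1: completion.* The sheaf $\mathbb K^r_X$ is complete for the filtration by degree. Its graded pieces are vector bundles on the completed diagonal of $X^{r+1}$, with fibres $P_m$. They are limits of coherent sheaves on schemes proper over $W$.

All transition maps are surjective on affine charts. So by the theorem on formal functions, the cohomology is unchanged when each chart $A$ is replaced by its $p$-adic completion. We make this replacement.

*Step 2: one disc.* Let $R=R^r$, with the Frobenius lift $x_i\mapsto x_i^p$ on each factor. Extend it first by $\varphi(t_i)=t_i^p$. Then $\varphi_2$ raises degrees, so $1-\varphi_2$ is bijective on $\Omega^2=\Omega^2_{R[[t]]/R}$.

By Theorem I.1, $\mathbb K^r$ consists of the convergent sums of forms
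$$\sum_nw_nt^{n\nu}\,d\log t^\nu\wedge d\log t^\lambda,\qquad\text{where}\quad\sum_nw_ns^n=sf'(s)/f(s),\quad f\in1+sR[[s]].$$
Dwork's lemma says that such an $f$ exists iff $w_n\equiv\varphi(w_{n/p})\pmod{nR}$ whenever $p\mid n$. The exact forms of multidegree $n\nu$ are spanned by the $n\,t^{n\nu}d\log t^\nu\wedge d\log t^\lambda$. Hence
$$\mathbb K^r=(1-\varphi_2)^{-1}(d\Omega^1).$$

Let $\mathbb K_n^r$ be the image of $\mathbb K^r$ in $\Omega^2/p^n$. Then $\mathbb K^r=\varprojlim\mathbb K^r_n$, with surjective transition maps. As an étale sheaf on a chart, $\mathbb K_n^r\cong d(\Omega^1/p^n)$ is a product of coherent sheaves, so it is acyclic. We also have an exact sequence
$$0\to\mathbb K_n^r\to\Omega^2_{A^r/R^r}/p^n\xrightarrow{1-\varphi_2}\Omega^2_{A^r/R^r}/(p^n,d\Omega^1)\to0.\tag{6.2.1}$$

By the homotopy invariance in 6.1, this sequence remains exact, with the same kernel, if we use $x_i\mapsto x_i^p$ on the last factor too. With that choice it is cosimplicial.

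*Step 3: descent.* By (4.1.1), the middle terms of (6.2.1) resolve $\Omega^2_{A_n}$, where $A_n=A/p^n$. We claim that the right hand terms resolve $\Omega^2_{A_n}/d\Omega^1_{A_n}$.

For $l\ge n$ the ring $A_n$ is finite free over $A_{n,l}=\varphi^l(A_n)$, and $d$ is $A_{n,l}$-linear. Modulo $p^n$, the ideals generated by the $(x_i+t_i)^{p^l}-x_i^{p^l}$ are cofinal with the powers of $(t)$. Hence
$$\Omega^\bullet_{A^r/R^r}/p^n=\varprojlim_l\ A_n^{\otimes(r+1)}\otimes\Omega^\bullet_{A_n},$$
with all tensor products taken over $A_{n,l}$.

By flatness, cycles, boundaries and cokernels commute with these tensor products. They form towers with surjective transition maps, so they commute with the limit as well. The claim now follows from faithfully flat descent.

Thus on each chart $\mathbb K^\bullet_n$ is quasi-isomorphic to (6.1.1), placed in degrees $0$ and $1$. So it is a resolution of the étale sheaf $\mathcal S_n$. Take cohomology and pass to the derived limit over $n$. △

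**6.3.** *Proof of Theorem* I.3. We first check that the syntomic and $\mathcal K_2$-valued classes $ch_2$ have the same image in $H^2(X_1,\mathcal S_\bullet)$.

For a product of two first Chern classes, both images are given by $d\log\wedge d\log$ of transition functions. By 5.5 it remains to treat $c_2$ of an $SL_N$-bundle, and we may take $N$ large.

The image of the universal syntomic class defines a central extension of the sheaf $SL_N$ by $\mathcal S_\bullet$ (compare [BrD, §1]). By 5.3, such an extension is induced from the Steinberg extension, and is determined by commutators of diagonal matrices. On the diagonal torus $c_2$ is a sum of products of first Chern classes. So the two images agree.

Part (a) now follows from Theorem I.2, Theorem 6.2 and (6.1.2).

By Illusie and Raynaud [IR, Ch. III], the conjugate spectral sequence degenerates modulo torsion, and $\mathrm{Fil}_1[1/p]$ is the part of $H^3_{DR}[1/p]$ of slopes $\le1$. Under the hypotheses of (b), therefore, $\mathrm{Fil}_1=0$. This proves the existence criterion in (b).

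By 4.3, the generic fibres of two full cdo differ by a class $v\in H^3(X,\Omega_X^{\ge2})[1/p]\subset H^3_{DR}[1/p]$ coming from $H^1(X_1,\mathcal S_\bullet)$. By the definition of $\mathcal S_n$, we have $(1-\varphi_2)v\in\mathrm{Fil}_1[1/p]=0$.

If $\mathbb F$ has $q$ elements, the linear Frobenius thus multiplies $v$ by $q^2$. Its eigenvalues on $H^3$ have absolute value $q^{3/2}$ [KM], so $v=0$. △

**6.4. Example.** Let $E$ be an elliptic curve and $L$ a line bundle of degree $0$ on it. Let
$$X_L=\mathbb P\bigl(\mathcal O\oplus(L\boxtimes\mathcal O(1))\bigr)\longrightarrow E\times\mathbb P^1 .$$
With $h=c_1(\mathcal O(1))$, the relative Euler sequence gives $ch_2(\mathcal T_{X_L})=\frac12(c_1(L)+h)^2$. This equals $c_1(L)h$ in the Chow group over a field. The same holds in syntomic cohomology, because $H^4_{syn}(E,\mathbb Z_p(2))=H^3_{DR}(E)=0$.

(a) *Let $E/\mathbb Z_p$ have good supersingular reduction. Both fibres of $X_L$ carry full cdo. The scheme $X_L$ carries one iff $L$ has finite order.*

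On the generic fibre the de Rham class $c_1(L)h$ is zero. On the special fibre $c_1(L)h$ is killed by $\#E(\mathbb F_p)$, which is prime to $p$, so 5.5 applies.

The module $H^3_{DR}(X_L)=H^1_{DR}(E)(-1)^{\oplus2}$ is torsion free of slope $3/2$, so Theorem I.3(b) applies. By the projective bundle formula and the Kummer sequence, the syntomic class $c_1(L)h$ vanishes iff $L$ vanishes in $\varprojlim\operatorname{Pic}(E)/p^n$. Since $E(\mathbb Z_p)\cong\mathbb Z_p\times E(\mathbb F_p)$, this means that $L$ has finite order.

(b) *Let $E$ and $L$ be defined over $\mathbb Q$. Then $X_L$ always carries a cdo. It has a smooth model with a full cdo over some $\mathbb Z[1/N]$ iff $ch_2(\mathcal T_{X_L})=0$ in $CH^2(X_L)\otimes\mathbb Q$.*

The first assertion holds because the de Rham class is zero.

If the Chow class is torsion, then $c_1^2-2c_2$ is torsion in $H^2(X_L,\mathcal K_2)=CH^2(X_L)$. The relation spreads out over some $\mathbb Z[1/N]$, and 5.5 applies once $N$ is divisible by $2$ and by the order of the class.

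Conversely, $E$ has infinitely many supersingular primes, by Elkies [El]. Base change to $\mathbb Z_p$ at a large such prime, and apply (a). Then $L$ has finite order, and so has $c_1(L)h$.

## References

[BB] A. Beilinson, J. Bernstein, A proof of Jantzen conjectures, *Adv. Soviet Math.* **16**, Part 1 (1993), 1–50.

[BD] A. Beilinson, V. Drinfeld, *Chiral algebras*, AMS Colloquium Publications **51**, 2004.

[Bl] S. Bloch, $K_2$ and algebraic cycles, *Ann. of Math.* **99** (1974).

[Br] P. Bressler, The first Pontryagin class, *Compositio Math.* **143** (2007); math/0509563.

[BrD] J.-L. Brylinski, P. Deligne, Central extensions of reductive groups by $K_2$, *Publ. Math. IHÉS* **94** (2001).

[CC] C. Contou-Carrère, Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole modéré, *C. R. Acad. Sci. Paris* **318** (1994).

[DL] G. Dhillon, I. Losev, Affine Harish-Chandra center in positive characteristic, arXiv:2609.23560.

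[El] N. Elkies, The existence of infinitely many supersingular primes for every elliptic curve over $\mathbb Q$, *Invent. Math.* **89** (1987).

[GMS] V. Gorbounov, F. Malikov, V. Schechtman, Gerbes of chiral differential operators. II, math/0003170.

[IR] L. Illusie, M. Raynaud, Les suites spectrales associées au complexe de de Rham–Witt, *Publ. Math. IHÉS* **57** (1983).

[Ka] K. Kato, On $p$-adic vanishing cycles (application of ideas of Fontaine–Messing), *Adv. Stud. Pure Math.* **10** (1987).

[KM] N. Katz, W. Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, *Invent. Math.* **23** (1974).

[KV2] M. Kapranov, E. Vasserot, Formal loops II: A local Riemann–Roch theorem for determinantal gerbes, math/0509646.

[KV4] M. Kapranov, E. Vasserot, Formal loops IV: Chiral differential operators, math/0612371.

[M] J. Mundinger, Twisting the infinitesimal site, arXiv:2310.06029.

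[Mi] J. Milnor, *Introduction to algebraic K-theory*, Ann. of Math. Studies **72**, 1971.

[MSV] F. Malikov, V. Schechtman, A. Vaintrob, Chiral de Rham complex, *Comm. Math. Phys.* **204** (1999), 439–473.

[W] C. Weibel, *The K-book*, Graduate Studies in Mathematics **145**, AMS, 2013.
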